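\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Cartier indices and lengths of extremal rays]
{Cartier indices and lengths of extremal rays for log Fano pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Nlc}{\operatorname{Nlc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\Q}{\mathbb Q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

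\begin{document}

\begin{abstract}
We show that Cartier indices on a log Fano pair without curves of small
degree are controlled by the locus of small log discrepancies.
We deduce the ascending chain condition for lengths of extremal rays,
in every dimension, for log canonical Fano varieties with a
zero-dimensional log canonical center.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $X$ be a normal projective variety and let $B$ be an effective
$\Q$-divisor such that $-(K_X+B)$ is ample. We call $(X,B)$ a
\emph{log Fano pair}, whatever its singularities are. Its \emph{length} is
$$
l(X,B)=\min\{-(K_X+B)\cdot C \mid C\subset X \text{ is a curve}\},
$$
and we write $l(X)=l(X,0)$. If $N(K_X+B)$ is Cartier, then $l(X,B)\geq 1/N$.
The converse is false. The surface $\mathbb P(1,1,k)$ has length $1+2/k$,
while its canonical divisor has Cartier index at least $k/2$.
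Here the large index occurs at the vertex, which is the center of a divisor
with the small log discrepancy $2/k$. For $0<\eta<1$, we let
$$
Z_\eta(X,B)\subset X
$$
be the union of the centers of all prime divisors over $X$ whose log
discrepancy is at most $\eta$. It is a closed set containing the non-klt
locus $\Nklt(X,B)$.

Our main theorem says that, when the length is bounded below, a large
Cartier index always comes from this set.

\begin{thm}[Localization of Cartier indices]\label{thm-main}
Let $n$ be a positive integer, let $0<\varepsilon\leq 1$, and let
$0<\eta\leq \varepsilon/(16n)$. There is a positive integer
$N=N(n,\varepsilon,\eta)$ with the following property. Let $(X,B)$ be a
log Fano pair of dimension at most $n$ with $l(X,B)\geq\varepsilon$ and
$Z_\eta(X,B)\neq\emptyset$. Then $Z_\eta(X,B)$ is connected. If $D$ is a
$\Q$-Cartier Weil divisor which is Cartier near $Z_\eta(X,B)$, then $ND$ is
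Cartier on $X$.
\end{thm}

Nothing is assumed about the volume, the Picard number, or the coefficients
of $B$. In particular, these varieties do not form a bounded family, in
contrast to the $\eta$-log canonical Fano varieties of \cite{birkar}.
We will prove Theorem \ref{thm-main} for all $\Q$-divisors $D$ adapted to $B$
(see \ref{say-index}), since this is needed for induction on log canonical
centers. A first consequence is:

\begin{thm}\label{thm-nklt}
Let $(X,B)$ be an $n$-dimensional log Fano pair with $l(X,B)\geq\varepsilon>0$
which is not klt. Let $I$ be a positive integer such that $IB$ is integral
and $I(K_X+B)$ is Cartier near $\Nklt(X,B)$. Then $N(K_X+B)$ is Cartier for
a positive integer $N$ depending only on $n$, $\varepsilon$, and $I$.
\end{thm}

The Cartier hypothesis can be removed when some log canonical center is a point.

\begin{thm}[Boundedness of indices]\label{thm-point}
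Let $(X,B)$ be an $n$-dimensional log canonical log Fano pair with
$l(X,B)\geq\varepsilon>0$ and with $IB$ integral. Assume that a closed point
$x_0$ is a log canonical center of $(X,B)$. Then there is a positive integer
$N$, depending only on $n$, $\varepsilon$, and $I$, such that
\begin{itemize}
\item[(i)] $-N(K_X+B)$ is Cartier and basepoint-free, and
\item[(ii)] $ND$ is Cartier for every $\Q$-Cartier Weil divisor $D$ which is
Cartier at $x_0$.
\end{itemize}
\end{thm}

We apply this to the following conjecture, formulated by Fujino and Ishitsuka.

\begin{conj}[{\cite[Conjecture 1.3]{fi}}]\label{conj-acc}
The lengths $l(X)$ of $n$-dimensional $\Q$-factorial log canonical Fano
varieties with Picard number one satisfy the ascending chain condition.
\end{conj}

It was proved for toric varieties in \cite{fi} and for surfaces in
\cite{mayanskiy}. We settle it in every dimension for varieties with a
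zero-dimensional log canonical center. In this case we obtain finiteness,
and we need neither $\Q$-factoriality nor a condition on the Picard number.

\begin{cor}[Lengths of extremal rays]\label{cor-acc}
Fix $n$ and $I$. Let $\mathcal P$ be the class of $n$-dimensional log
canonical log Fano pairs $(X,B)$ which have a zero-dimensional log canonical
center and for which $IB$ is integral.
\begin{itemize}
\item[(i)] For every $\varepsilon>0$, the lengths of the members of
$\mathcal P$ take only finitely many values $\geq\varepsilon$.
\item[(ii)] Fix $\delta>0$. Consider the log canonical Fano varieties $X$
admitting a boundary $B$ with $(X,B)\in\mathcal P$ and
$K_X+B\equiv\lambda K_X$ for some $\lambda\geq\delta$. Their lengths $l(X)$
satisfy the ascending chain condition.
\end{itemize}
\end{cor}

\begin{rem}\label{rem-toric}
Corollary \ref{cor-acc} (ii) contains the theorem of \cite{fi}. On a
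$\Q$-factorial toric Fano variety with Picard number one, let $B$ be the sum
of all invariant prime divisors except one of largest degree. Then we can
take $I=1$ and $\delta=1/(n+1)$.
\end{rem}

\begin{rem}\label{rem-scope}
We do not prove Conjecture \ref{conj-acc} in full. Theorem \ref{thm-point}
and Corollary \ref{cor-acc} (i) are false without the zero-dimensional center
(see Example \ref{ex}), so the general case needs a further argument.
\end{rem}

\begin{rem}\label{rem-credit}
Theorems \ref{thm-main} and \ref{thm-nklt} rest on well-established results.
Theorem \ref{thm-point} and Corollary \ref{cor-acc} also use the bound for
pluricanonical characters in the recent preprints \cite{openai} and \cite{hls}.
Several of our techniques are borrowed. Cutting down log canonical centers is
the method of \cite{as}. Bounding a Cartier index by a normalized volume is
due to \cite{xz}, and comparing local with global volumes is due to
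\cite{fujita} and \cite{liu}. Reading an index from a pluricanonical character
goes back to \cite{fujino-index}, and Lemma \ref{lem-gap} (ii) is a variant of
the bounds for moduli denominators discussed in \cite[Theorem 1.6]{hls}.
The new point is the height function of Section \ref{sec4}. It allows us to
move from any point to $Z_\eta(X,B)$ in boundedly many steps, losing a bounded
factor of the Cartier index at each step.
\end{rem}

The paper is organized as follows. Section \ref{sec2} fixes notation and
states the results we quote. In Section \ref{sec3}, we study how Cartier indices
behave along log canonical centers. We prove Theorem \ref{thm-main} and its
consequences in Section \ref{sec4}.

The ground field is $\mathbb C$. Varieties and curves are irreducible and
reduced. A \emph{contraction} is a projective surjective morphism of normal
varieties with connected fibers. We freely use the minimal model program of
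\cite{bchm} and the cone theorem of \cite{fujino-fund}. In the proofs we take
$\varepsilon\leq 1$. When a real number occurs as a coefficient of a boundary,
it is understood to be replaced by a suitable nearby rational number.

\section{Preliminaries}\label{sec2}

\begin{say}[Pairs]\label{say-pairs}
A \emph{pair} $(X,\Delta)$ consists of a normal variety and an effective
$\Q$-divisor with $K_X+\Delta$ $\Q$-Cartier. We write $a(P,X,\Delta)$ for the
\emph{log} discrepancy of a prime divisor $P$ over $X$. The pair is
$\eta$-lc if all log discrepancies are at least $\eta$. Its non-lc locus is
$\Nlc(X,\Delta)$. An \emph{lc center} is the center of a divisor with log
discrepancy zero, provided that it is not contained in $\Nlc(X,\Delta)$.

Every quasi-projective pair has a \emph{dlt blow-up}
(see \cite[Theorem 3.10]{fujino-cone}). This is a projective birational morphism
$f\colon Y\to X$ with $Y$ $\Q$-factorial such that, if
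$K_Y+\Delta_Y=f^*(K_X+\Delta)$, then every exceptional divisor has coefficient
at least one in $\Delta_Y$ and $(Y,\Delta_Y^{<1}+\Supp\Delta_Y^{\geq1})$ is dlt.
\end{say}

\begin{say}[Cartier indices]\label{say-index}
Let $D$ be a $\Q$-Cartier $\Q$-divisor. We write $\ind_x(D)$ for the least
positive integer $r$ such that $rD$ is Cartier at $x$, and $\ind_V(D)$ for the
index at the generic point of a subvariety $V$. If $x\in V$, then $\ind_V(D)$
divides $\ind_x(D)$. If $\ind_V(D)=1$, then we change $D$ by a principal
divisor so that $V\not\subset\Supp D$, and we write $D|_V$ for its pull-back to
the normalization of $V$. The index of $D|_V$ at a point divides the index of
$D$ at the image of that point.

We say that $D$ is \emph{adapted} to $\Delta$ if every prime divisor whose
coefficient in $D$ has denominator $e$ has coefficient at least $1-1/e$ in
$\Delta$. Integral divisors are adapted, and so are integer multiples of
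adapted divisors.

Let $r=\ind_x(D)$ and write $rD=\ddiv(\phi)$ near $x$. The \emph{index one cover}
$$
\pi\colon\widetilde X=\Spec_X\bigoplus_{i=0}^{r-1}\mathcal O_X(\lfloor iD\rfloor)
\longrightarrow X
$$
is the normal cyclic cover obtained by extracting an $r$-th root of $\phi$.
It has a single point $\widetilde x$ over $x$, because $iD$ is not principal at
$x$ for $0<i<r$. Its ramification index over a prime divisor is the
denominator $e$ above. Hence, if $D$ is adapted to $\Delta$, then the divisor
$\widetilde\Delta$ defined by
$K_{\widetilde X}+\widetilde\Delta=\pi^*(K_X+\Delta)$ is effective.
\end{say}

\begin{say}[Log canonical centers]\label{say-centers}
We need two facts from the theory of quasi-log schemes (see \cite{ambro} and
\cite[Theorems 3.8 and 3.11]{fujino-rf}).
\begin{itemize}
\item[(a)] On an lc pair, an intersection of lc centers is a union of lc centers.
Through a non-klt point $x$ there is a unique minimal lc center, and it is
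normal at $x$.
\item[(b)] Let $\varphi\colon X\to S$ be a contraction with $-(K_X+\Delta)$
$\varphi$-ample. Let $X'$ be the union of $\Nlc(X,\Delta)$ and any set of lc
centers, with its natural scheme structure. Then
$R^1\varphi_*\mathcal I_{X'}=0$. In particular, the intersection of $X'$ with
a fiber of $\varphi$ is connected or empty.
\end{itemize}
\end{say}

\begin{say}[Adjunction]\label{say-adj}
Let $V$ be an lc center of $(X,\Delta)$ and let $\nu\colon V^\nu\to V$ be the
normalization. Let $R_V$ be the union of $\Nlc(X,\Delta)$ and the lc centers
which do not contain $V$. At each point of $V\setminus R_V$, the pair is lc and
$V$ is the minimal lc center.

Let $T$ be a divisor on a log resolution, with log discrepancy zero and center
$V$, and let $\Delta_T$ be given by adjunction. For a prime divisor $P$ on a
birational model of $V^\nu$, take the resolution so that $T$ maps to this model
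by a morphism $g$. Let $\alpha_{P,T}$ be the largest $\lambda$ such that
$(T,\Delta_T+\lambda g^*P)$ is sub lc over the generic point of $P$. We put
$$
a_V(P)=\inf_T\alpha_{P,T}.
$$
By \cite[Theorem 1.2 and Definition 1.3]{fh}, we have $a_V(P)\leq1$ for every
prime divisor $P$ on $V^\nu$. Moreover, there is a resolution
$p\colon V'\to V^\nu$ with
$$
p^*\nu^*(K_X+\Delta)\sim_\Q K_{V'}+B'+M'
$$
such that $B'$ has simple normal crossing support, $a_V(P)=a(P,V',B')$ for all
$P$, and $\nu(p(B'^{\geq1}))=V\cap R_V$. The $\Q$-divisor $M'$ is nef when $V$
is projective.
\end{say}

\begin{say}[Normalized volumes]\label{say-vol}
Let $x$ be a klt point of a $d$-dimensional pair. The \emph{normalized volume}
is the infimum of $a(v)^d\vol(v)$ over the real valuations $v$ centered at $x$.
Here $a(v)$ is the log discrepancy, and the ideal $\{v\geq t\}$ has colength
$\vol(v)t^d/d!+o(t^d)$. The normalized volume is at most $d^d$
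(see \cite[Appendix A]{lx}). Under a crepant Galois cover of klt pairs with a
single point over $x$, it is multiplied by the degree
(see \cite[Theorem 1.3]{xz}). Therefore it is at most $d^d/\ind_x(D)$ for every
adapted $D$.
\end{say}

\begin{say}[Curves and positivity]\label{say-curves}
Let $W$ be a normal projective variety of dimension $d$ and let $A$ be an ample
$\Q$-divisor.
\begin{itemize}
\item[(a)] If $-K_W\cdot A^{d-1}>0$, then a general point lies on a rational
curve $C$ with $A\cdot C\leq 2d\,A^d/(-K_W\cdot A^{d-1})$ (see \cite{mm}).
So a log Fano pair $(W,\Delta)$ is covered by curves with
$-(K_W+\Delta)\cdot C\leq2d$.
\item[(b)] Let $\mathcal B$ be a countable union of proper subvarieties.
Suppose that $(A^k\cdot G)^{1/k}\geq k\beta$ for every subvariety
$G\not\subset\mathcal B$ of dimension $k\geq1$. Then the Seshadri constant of $A$
at a very general point is at least $\beta$ (see \cite[Theorem 3.1]{ekl}).
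\item[(c)] For fixed $d$ and $\eta>0$, the varieties underlying $\eta$-lc log
Fano pairs form a bounded family (see \cite[Theorem 1.1]{birkar}).
\end{itemize}
\end{say}

The last group of results is needed only for Theorem \ref{thm-point}.

\begin{say}[Sources and characters]\label{say-sources}
Let $m$ be a positive even integer.
\begin{itemize}
\item[(a)] Let $Y\to S$ be a contraction, let $(Y,B_Y)$ be dlt, and let $\theta$
be a rational $m$-canonical form generating $\mathcal O_Y(m(K_Y+B_Y))$. Let
$V\subset S$ be the image of an lc center. Take the lc centers which are minimal
among those with image $V$. The components of their geometric generic fibers over
$V$ are called \emph{sources}. They are projective klt pairs, and the residues of
$\theta$ trivialize their $m$-th log canonical sheaves. Any two sources are related
by a birational map matching these residues. The same holds for sources taken
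from two dlt pairs which are birational over $S$ and have the same form $\theta$.
See \cite[Sections 4.4 and 4.5]{kollar-book} and
\cite[Theorem 10 and Proposition 14]{kollar-sources}.
\item[(b)] There is a positive integer $L=L(n,m)$ with the following property.
If $(F,B_F)$ is a projective klt pair with $\dim F\leq n$ and $m(K_F+B_F)\sim0$,
then every crepant birational self-map acts on $H^0(F,m(K_F+B_F))$ by an $L$-th
root of unity. See \cite[Theorem 6.1]{openai} and \cite[Corollary 1.5]{hls}.
\item[(c)] Let $(F,B_F)$ be a projective lc pair with $K_F+B_F\sim_\Q0$ over the
function field of a smooth curve. After a finite base change, it extends to a
projective family $(\mathcal F,\mathcal B)$ such that $K_{\mathcal F}+\mathcal B$
is relatively $\Q$-linearly trivial and $(\mathcal F,\mathcal B+\mathcal F_c)$ is
lc for every fiber $\mathcal F_c$. See \cite{knx}.
\end{itemize}
\end{say}

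\section{On Cartier indices along log canonical centers}\label{sec3}

We begin by showing that a minimal lc center detects the Cartier index.

\begin{lem}\label{lem-restrict}
Let $(X,\Delta)$ be lc at $x$ and let $V$ be the minimal lc center through $x$.
Let $D$ be adapted to $\Delta$ near $x$ and put $r=\ind_V(D)$. Then
$$
\ind_x(D)=r\cdot\ind_x\bigl((rD)|_V\bigr).
$$
\end{lem}

\begin{proof}
The right-hand side divides the left-hand side. After replacing $D$ with a
multiple, it is enough to prove the following: if $V\not\subset\Supp D$ and
$D|_V=\ddiv(\psi)$ near $x$, then $k=\ind_x(D)$ equals one.

Write $kD=\ddiv(\phi)$. Since $V$ is normal at $x$, we have $\phi|_V=u\psi^k$ for a
unit $u$. We lift $u$ to $X$ and divide $\phi$ by it, so that $\phi|_V=\psi^k$. The
index one cover $\pi$ defined by $\phi$ is then \'etale and completely split over
the generic point of $V$. Thus $\pi^{-1}(V)$ has $k$ components, and all of them
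contain $\widetilde x$. The cover is finite and crepant, so each component is a
minimal lc center of the lc pair $(\widetilde X,\widetilde\Delta)$ through
$\widetilde x$. By \ref{say-centers} (a), we get $k=1$.
\end{proof}

Adapted divisors stay adapted under adjunction.

\begin{lem}\label{lem-adj}
Let $(X,\Delta)$ be a projective pair. Let $V$ be an lc center of positive
dimension such that $A=-\nu^*(K_X+\Delta)$ is ample. Then there is a log Fano pair
$(V^\nu,\Delta_V)$ with the following properties.
\begin{itemize}
\item[(i)] $-(K_{V^\nu}+\Delta_V)\sim_\Q\frac12A$.
\item[(ii)] $\nu(\Nklt(V^\nu,\Delta_V))=V\cap R_V$.
\item[(iii)] If the center of $P$ is not contained in $\Nklt(V^\nu,\Delta_V)$, then
$a(P,V^\nu,\Delta_V)\geq\frac12a_V(P)>0$.
\item[(iv)] If $D$ is adapted to $\Delta$ on an open set $U\subset X\setminus R_V$
meeting $V$ and $\ind_V(D)=1$, then $D|_V$ is adapted to $\Delta_V$ on $V\cap U$.
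\end{itemize}
\end{lem}

\begin{proof}
We use the notation of \ref{say-adj}. The divisor $M'+\frac12p^*A$ is nef and big.
By Kodaira's lemma, it is $\Q$-linearly equivalent to an effective $\Theta$ such
that $(V',B'+2\Theta)$ is sub klt outside $\Supp B'^{\geq1}$. We put
$\Delta_V=p_*(B'+\Theta)$. Then $K_{V'}+B'+\Theta=p^*(K_{V^\nu}+\Delta_V)$, and
(i), (ii), and (iii) follow.

Let $P$ be a prime divisor on $V\cap U$ whose coefficient in $D|_V$ has denominator
$e$. For (iv), it is enough to prove $a_V(P)\leq1/e$. At a general point $x\in P$ we
have $\ind_x(D)=e$ by Lemma \ref{lem-restrict}. Let $\pi$ be the index one cover at
$x$. It is \'etale over the generic point of $V$. The map
$\widetilde V=\pi^{-1}(V)\to V$ extracts an $e$-th root of a function whose order
along $P$ is prime to $e$. So it is totally ramified along a single divisor
$\widetilde P$ over $P$.

Let $\widetilde T$ be a divisor with log discrepancy zero and center $\widetilde V$.
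It lies over a divisor $T$ with log discrepancy zero and center $V$. The induced
generically finite map from $(\widetilde T,\Delta_{\widetilde T})$ to $(T,\Delta_T)$
is crepant. Hence $\alpha_{\widetilde P,\widetilde T}=e\,\alpha_{P,T}$. Since
$\widetilde\Delta$ is effective, \ref{say-adj} gives
$e\,a_V(P)\leq a_{\widetilde V}(\widetilde P)\leq1$.
\end{proof}

The next lemma prevents a newly created center from being a point.

\begin{lem}\label{lem-meet}
Let $\varphi\colon X\to S$ be a contraction and let $x$ be a klt point of
$(X,\Delta)$. Assume that the fiber $\Phi$ through $x$ meets $\Nklt(X,\Delta)$. Let
$G$ be an effective $\Q$-Cartier $\Q$-divisor such that $-(K_X+\Delta+G)$ is
$\varphi$-ample and $(X,\Delta+G)$ is lc but not klt at $x$. Assume that its minimal
lc center $V$ through $x$ lies in $\Phi$. Then $V\cap R_V\neq\emptyset$, where $R_V$
is formed for $(X,\Delta+G)$. In particular, $\dim V>0$.
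\end{lem}

\begin{proof}
No component of $\Nklt(X,\Delta)$ contains $x$. Each of them therefore lies in
$\Nlc(X,\Delta+G)$ or is an lc center of $(X,\Delta+G)$ not containing $V$. Thus
$R_V\cap\Phi\neq\emptyset$. By \ref{say-centers} (b), the set $V\cup(R_V\cap\Phi)$ is
connected. So $V$ meets $R_V$. Since $x\notin R_V$, we have $V\neq\{x\}$.
\end{proof}

We also need a lower bound for volumes. No bounded multiple of the polarization
is known to be integral. We get around this by comparing the polarization with the
anticanonical divisor of a terminal model.

\begin{lem}\label{lem-volume}
Let $(W,\Delta)$ be a log Fano pair of dimension $d\geq1$ and put
$A=-(K_W+\Delta)$. Assume that $A\cdot C\geq\varepsilon$ for every curve $C$ meeting
a nonempty open set $U$. Then
$$
A^d\geq v(d,\varepsilon):=
\left(\frac{\varepsilon^d}{(3(d+1)^3)^{d-1}}\right)^{d}.
$$
\end{lem}

\begin{proof}
We use the letter $A$ also for pull-backs of $A$. Let $W'\to W$ be a relative
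minimal model of a resolution. Then $W'$ is $\Q$-factorial and terminal. By the
negativity lemma,
$$
-K_{W'}=A+\Delta',\qquad\Delta'\geq0.
$$

We first check that $K_{W'}+(2d/\varepsilon)A$ is pseudo-effective. Otherwise, its
minimal model program ends with a Mori fiber space $W''$. The push-forward $A''$ of
$A$ is big, so $-K_{W''}$ is ample on the general fiber. By \ref{say-curves} (a), a
general point of $W''$ lies on a contracted curve $C$ with $-K_{W''}\cdot C\leq2d$.
Since $A$ is nef, the negativity lemma shows that $A''\cdot C$ is at least the
$A$-degree of the strict transform of $C$. Thus $A''\cdot C\geq\varepsilon$ and
$(K_{W''}+(2d/\varepsilon)A'')\cdot C\geq0$, which is absurd.

By the countability of the components of the Hilbert scheme, there is a countable
union $\mathcal B$ of proper subvarieties of $W$ such that every subvariety
$G\not\subset\mathcal B$ moves in a dominant family. Let $\alpha$ be the minimum of
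$(A^k\cdot G)^{1/k}$ over all such $G$ with $k=\dim G\geq1$. The minimum exists
because $A$ is $\Q$-Cartier. We have $A^d\geq\alpha^d$, so we may assume
$\alpha\leq1$. Put
$$
m=\left\lfloor\frac{d(d+1)}{\alpha}\right\rfloor+1\leq\frac{(d+1)^2}{\alpha}.
$$
By \ref{say-curves} (b), the Seshadri constant of $mA$ at a very general point
exceeds $d+1$. Let $h\colon\widehat W\to W'$ be a resolution. The divisor
$\lceil-mh^*K_{W'}\rceil$ is the sum of $mA$ and an effective $\Q$-divisor. By Nadel
vanishing on the blow-up of a very general point,
$K_{\widehat W}+\lceil-mh^*K_{W'}\rceil$ separates $1$-jets there. Hence
$|-(m-1)K_{W'}|$ defines a map which is unramified on a dense open set. We may assume
that its moving part $M$ on $\widehat W$ is free. Put $t=3dm/\varepsilon$. By the
previous paragraph, $tA-M$ is big. We fix an effective $\Q$-divisor
$R\sim_\Q tA-M$.

Let $G$ be a general member of a dominant family computing $\alpha$, and let
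$\widehat G$ be its strict transform. Then $\widehat G\not\subset\Supp R$, and $M$ is
generically finite on $\widehat G$. Cutting $\widehat G$ with $k-1$ general members
of $|M|$, we obtain a curve which maps birationally to a curve meeting $U$. Since
$A$ and $M$ are nef,
$$
\varepsilon\leq A\cdot M^{k-1}\cdot\widehat G\leq t^{k-1}\alpha^k
\leq\left(\frac{3(d+1)^3}{\varepsilon}\right)^{d-1}\alpha .
$$
This gives the required bound.
\end{proof}

We combine these lemmas. Up to a bounded factor, the index at a point is
attained along a curve of bounded degree.

\begin{lem}\label{lem-curve}
There is a positive integer $N_1(d,\varepsilon)$ with the following property. Let
$(W,\Delta)$ be a log Fano pair with $1\leq\dim W\leq d$ which is not klt, and put
$A=-(K_W+\Delta)$. Let $U$ be an open set on which $(W,\Delta)$ is klt and such that
$A\cdot C\geq\varepsilon$ for every curve $C$ meeting $U$. Let $D$ be adapted to
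$\Delta$ on $U$ and let $x\in U$. Then there is a curve $C$ meeting $U$ such that
$$
A\cdot C\leq2d\cdot4^d\qquad\text{and}\qquad
\ind_x(D)\mid N_1(d,\varepsilon)\ind_C(D).
$$
\end{lem}

\begin{proof}
We argue by induction on $d$, and we may assume $\dim W=d$. Put
$$
k_0=\left\lceil\frac{2(2d)^d}{v(d,\varepsilon)}\right\rceil,\qquad
N_1(d,\varepsilon)=k_0!\cdot N_1(d-1,\varepsilon/4),
$$
where $N_1(0,\cdot)=1$. If $\ind_x(D)\leq k_0$, then a general curve given by
\ref{say-curves} (a) will do.

Assume that $\ind_x(D)>k_0$. By \ref{say-vol} and Lemma \ref{lem-volume}, there is a
valuation $v$ centered at $x$ with
$$
(2a(v))^d\vol(v)<\frac{2(2d)^d}{k_0}\leq A^d .
$$
Counting sections, we find an effective $G_0\sim_\Q\frac12A$ with $v(G_0)\geq a(v)$.
Thus $(W,\Delta+G_0)$ is not klt at $x$. Let $G=cG_0$, where $c\in(0,1]$ is the log
canonical threshold at $x$. Let $V$ be the minimal lc center of $(W,\Delta+G)$
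through $x$. By Lemma \ref{lem-meet} with $S$ a point, $V\cap R_V\neq\emptyset$ and
$1\leq\dim V<d$. In particular, this case does not occur for $d=1$.

Lemma \ref{lem-adj} gives a log Fano pair $(V^\nu,\Delta_V)$ which is not klt, with
$-(K_{V^\nu}+\Delta_V)\equiv\lambda\nu^*A$ for some $\lambda\geq1/4$. Put
$r=\ind_V(D)$. We apply the induction hypothesis to this pair, the open set
$(V\cap U)\setminus R_V$, the divisor $(rD)|_V$, and $\varepsilon/4$. We obtain a curve
$C\subset V$ meeting $U$ with $A\cdot C\leq2d\cdot4^d$ and
$$
\ind_x\bigl((rD)|_V\bigr)\mid N_1(d-1,\varepsilon/4)\ind_C(rD).
$$
Since $r\cdot\ind_C(rD)=\ind_C(D)$, we conclude by Lemma \ref{lem-restrict}.
\end{proof}

The remaining lemma of this section is used only for Theorem \ref{thm-point}.

\begin{lem}\label{lem-gap}
Let $(X,B)$ be an $n$-dimensional lc pair and let $m$ be a positive even integer with
$mB$ integral. Let $L=L(n,m)$ be as in \ref{say-sources} {\rm(b)}.
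\begin{itemize}
\item[(i)] If a closed point $x_0$ is an lc center, then $mL(K_X+B)$ is Cartier at
$x_0$.
\item[(ii)] If $m(K_X+B)$ is Cartier and $V$ is an lc center, then $mL\,a_V(P)$ is an
integer for every prime divisor $P$ over $V^\nu$.
\end{itemize}
\end{lem}

\begin{proof}
Both parts follow from one observation.
\begin{itemize}
\item[$(*)$] Let $Y\to S$ be a contraction with $\dim Y\leq n$, let $(Y,B_Y)$ be lc,
and let a closed point $s\in S$ be the image of an lc center. Let $\theta$ generate
$\mathcal O_Y(m(K_Y+B_Y))$ near the fiber over $s$. If a birational self-map $\gamma$
of $Y$ covers an automorphism of $S$ fixing $s$, and $\gamma^*\theta=\zeta\theta$ with
$\zeta\in\mathbb C$, then $\zeta^L=1$.
\end{itemize}
Indeed, $\gamma$ is crepant. We apply \ref{say-sources} (a) to a dlt blow-up and its
translate by $\gamma$. We obtain a birational self-map of a source over $s$ which
multiplies the residue of $\theta$ by $\zeta$. So $(*)$ follows from
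\ref{say-sources} (b).

For (i), take the index one cover $\widetilde X$ of $m(K_X+B)$ at $x_0$, and let $r$
be its degree. Then $m(K_{\widetilde X}+\widetilde B)$ has a generator on which the
Galois group acts by a faithful character. By $(*)$ with $Y=S=\widetilde X$, we get
$r\mid L$.

For (ii), it is enough to prove $mL\,\alpha_{P,T}\in\mathbb Z$ for every $T$ as in
\ref{say-adj}. We shrink $X$ around the center of $P$ so that $m(K_X+B)$ has a
generator $\omega$, and we take a dlt blow-up on which $T$ appears. Choose coordinates
$t,v_2,\dots,v_d$ at a general point $c$ of $P$ with $P=\{t=0\}$. On each stratum with
image $V$, we write the residue of $\omega$ as
$$
\theta\otimes\left(\frac{dt}{t}\wedge dv_2\wedge\dots\wedge dv_d\right)^{\otimes m},
$$
where $\theta$ is a relative form. We restrict all these families to the general curve
$C$ through $c$ on which $v_2,\dots,v_d$ are constant. Then $\alpha_{P,T}$ is the
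largest $\lambda$ for which the form $t^{-m\lambda}\theta\otimes(dt/t)^{\otimes m}$
coming from $T$ has at most logarithmic poles along every divisor over $c$.

Take a Galois cover $C'\to C$ over which the following are defined: the components $F$
of the geometric generic fiber of $T$, the sources, the birational maps of
\ref{say-sources} (a) between them, and the models of \ref{say-sources} (c). Let $c'$
lie over $c$, with ramification index $k$. Let $\sigma$ generate its inertia group,
and let $s$ be a uniformizer at $c'$ with $\sigma^*s=\zeta s$, where $\zeta$ is a
primitive $k$-th root of unity.

On the model $\mathcal F$ of $F$, the form $\theta\otimes(ds/s)^{\otimes m}$ is a
rational section of $m(K_{\mathcal F}+\mathcal B+\mathcal F_{c'})$. Its divisor is
vertical and relatively $\Q$-linearly trivial. Near $c'$, it is therefore
$b\mathcal F_{c'}$, and $b\in\mathbb Z$ because the fiber is reduced. So
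$$
\theta'=s^{-b}\,\theta\otimes(ds/s)^{\otimes m}
$$
is a generator. Let $F_0\subset F$ be a source. Take a dlt blow-up of
$(\mathcal F,\mathcal B+\mathcal F_{c'})$ which is an isomorphism at the generic point
of $F_0$, and let $\mathcal F_0$ be the closure of $F_0$. By adjunction, $\mathcal F_0$
is a model of the same kind near $c'$, and the residue of $\theta'$ is a generator on
it. Thus $b$ is determined by the source and its form. By \ref{say-sources} (a), it
does not depend on $F$. Hence $\alpha_{P,T}=b/(mk)$.

Now $\sigma$ takes $F_0$ to another source. Composing with a map from
\ref{say-sources} (a), we obtain a birational self-map of $\mathcal F_0$ which covers
$\sigma$ and preserves the residue of $\theta$. It multiplies the residue of $\theta'$
by $\zeta^{-b}$. By $(*)$, we have $k\mid bL$. This proves (ii).
\end{proof}

\section{Proof of the main theorem}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm-main}]
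We allow $D$ to be any $\Q$-Cartier $\Q$-divisor which is adapted to $B$ and Cartier
near $Z=Z_\eta(X,B)$. Put $H=-(K_X+B)$ and $c=\varepsilon/(2n)$, so that $8\eta\leq c$.
The proof has five steps.

\begin{step}[A model with mild singularities]\label{step1}
Let $Y'\to X$ be a dlt blow-up and put
$\Gamma'=B_{Y'}^{<1}+\frac12\Supp B_{Y'}^{\geq1}$. The pair $(Y',\Gamma')$ is klt, so
only finitely many exceptional divisors have log discrepancy at most $\eta$ with
respect to it. Let $Y\to Y'$ extract exactly these divisors, with $Y$ $\Q$-factorial.
Write $f\colon Y\to X$ and $K_Y+B_Y=f^*(K_X+B)$. Since $\Gamma'\leq B_{Y'}$, every
$f$-exceptional divisor has coefficient at least $1-\eta$ in $B_Y$.

Let $\Gamma$ be obtained from $B_Y$ by replacing all coefficients $\geq1-\eta$ with
$1/2$, and put $E=B_Y-\Gamma$. The divisor $\Gamma$ is at most the crepant pull-back of
$\Gamma'$, so $(Y,\Gamma)$ is $\eta$-lc. Every coefficient of $E$ is at least $1/4$.
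A divisor with $a(P,X,B)\leq\eta$ either has center in $\Nklt(X,B)$ or appears on $Y$.
Therefore $f(\Supp E)=Z$. We keep the letters $H$, $\Gamma$, and $E$ for the induced
divisors on the models below. Then
$$
K_Y+\Gamma=-H-E .
$$

We run a $(K_Y+\Gamma)$-minimal model program over $X$ and replace $Y$ with its output.
The pair $(Y,\Gamma)$ remains $\eta$-lc. Each step is $(-E)$-negative, so the pull-back
of $E$ to a common resolution can only increase. Hence we still have $f(\Supp E)=Z$.
Now $-E$ is $f$-nef. Every $(K_Y+\Gamma)$-negative extremal ray is thus spanned by a
curve $C$ which is not contracted by $f$ and satisfies $-(K_Y+\Gamma)\cdot C\leq2n$.
Since $H\cdot C\geq\varepsilon$, the divisor $K_Y+\Gamma+c^{-1}H$ is nef. It follows that
$H-cE$ is nef.

In particular, $-(K_Y+B_Y+4\eta E)=H-4\eta E$ is nef and big. The non-klt locus of
$(Y,B_Y+4\eta E)$ is $\Supp E$. By the Koll\'ar--Shokurov connectedness theorem,
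$\Supp E$ is connected. So is $Z$.
\end{step}

\begin{step}[The walls]\label{step2}
After choosing general representatives of the semi-ample and big divisor $H$, we run a
minimal model program for $K_Y+\Gamma+H=-E$ with scaling of $H$. It ends with a Mori
fiber space because $E\neq0$. Let
$$
c\leq\tau_0<\tau_1<\dots<\tau_k
$$
be the reciprocals of the distinct scaling numbers, and put $\tau_{-1}=0$. Each ray $R$
of the program satisfies $E\cdot R>0$ and $(H-\tau_jE)\cdot R=0$ for some $j$. Thus
$(K+\Gamma)\cdot R<0$, and the pair with boundary $\Gamma$ remains $\eta$-lc throughout.

Let $F$ be a general fiber of the Mori fiber space. Then $(F,\Gamma|_F)$ is an $\eta$-lc
log Fano pair. By \ref{say-curves} (c), there is a very ample divisor $A_F$ with
$-K_F\cdot A_F^{\dim F-1}$ bounded in terms of $n$ and $\eta$. We have
$$
-K_F\equiv\Gamma|_F+(1+\tau_k)E|_F,
$$
and $E|_F$ is nonzero with coefficients at least $1/4$. Therefore
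\begin{equation}\label{eq-T}
\tau_k\leq T
\end{equation}
for a constant $T=T(n,\eta)$. We do not claim any bound for the number $k$ of walls.
\end{step}

\begin{step}[The height of a point]\label{step3}
For $0\leq j\leq k$, some model in the program has $H-\tau E$ nef for all
$\tau\in[\tau_{j-1},\tau_j]$. For rational $\tau$ these divisors are semi-ample, by the
basepoint-free theorem. Let $Y_j$ be the common ample model for $\tau_{j-1}<\tau<\tau_j$,
and let $S_j$ be the ample model of $H-\tau_jE$. We obtain contractions
$$
X=S_{-1}\xleftarrow{\ \psi_0\ }Y_0\xrightarrow{\ \varphi_0\ }S_0
\xleftarrow{\ \psi_1\ }Y_1\xrightarrow{\ \varphi_1\ }\cdots
\xleftarrow{\ \psi_k\ }Y_k\xrightarrow{\ \varphi_k\ }S_k,
$$
all of which are birational except $\varphi_k$. The divisors $H$ and $E$ are pull-backs of
$\Q$-Cartier divisors $H_j$ and $E_j$ on $Y_j$. Let $B_j$ be the push-forward of
$\Gamma+E$. Then $K_{Y_j}+B_j=-H_j$, and $(Y_j,B_j)$ is klt on
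$$
U_j=Y_j\setminus\Supp E_j .
$$
By construction, $E_j$ is $\varphi_j$-ample and $-E_j$ is $\psi_j$-ample.

As in Step \ref{step1}, the pull-back of $E$ increases along the program. If $p_j$ denotes
the map from a common model to $Y_j$, then
\begin{equation}\label{eq-increase}
p_j^*E_j\leq p_{j+1}^*E_{j+1},\qquad
p_j^*(H_j-\tau_jE_j)\equiv p_{j+1}^*(H_{j+1}-\tau_jE_{j+1}).
\end{equation}
Moreover, no step creates a new component of $E$. So $E_j$ and $E_{j+1}$ have the same
image in $S_j$. Since $-E_{j+1}$ is $\psi_{j+1}$-ample, the exceptional locus of
$\psi_{j+1}$ lies in $\Supp E_{j+1}$. Since $E_j$ is $\varphi_j$-ample, every
positive-dimensional fiber of $\varphi_j$ meets $E_j$. We may thus identify
$$
U_{j+1}=Y_j\setminus\varphi_j^{-1}\bigl(\varphi_j(\Supp E_j)\bigr).
$$
For $j=k$, we take this as the definition of $U_{k+1}$, which is then empty. Similarly,
$U_0=X\setminus Z$. We get a chain of open sets
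$$
X\setminus Z=U_0\supset U_1\supset\dots\supset U_k\supset U_{k+1}=\emptyset,
$$
and $B_j$ agrees with $B$ on $U_j$. We define the \emph{height} of a closed point of $X$ by
$$
h(x)=\begin{cases}
0&\text{if }x\in Z,\\
\tau_j&\text{if }x\in U_j\setminus U_{j+1}.
\end{cases}
$$

Let $C\subset Y_j$ be a curve which meets $U_j$ and is contracted by $\varphi_j$. Let
$C_X$ be the closure of $C\cap U_j$ in $X$. Take a common model of $Y_0,\dots,Y_j$ which is
isomorphic to them over $U_j$, and let $\widehat C$ be the strict transform of $C$. Put
$e_i=p_i^*E_i\cdot\widehat C$. By \eqref{eq-increase}, we have
$0\leq e_0\leq\dots\leq e_j$ and
\begin{equation}\label{eq-degree}
\varepsilon\leq H\cdot C_X=\sum_{i=0}^j(\tau_i-\tau_{i-1})e_i\leq\tau_je_j=H_j\cdot C .
\end{equation}
\end{step}

\begin{step}[Lowering the height]\label{step4}
Put $M=2n\cdot4^{n+1}$ and $N_1=N_1(n,\varepsilon/4)$.

\begin{claim}
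For every $x\in X\setminus Z$, there is a point $y\in X$ such that
$$
h(y)\leq\left(1-\frac{\varepsilon}{M}\right)h(x)\qquad\text{and}\qquad
\ind_x(D)\mid N_1\ind_y(D).
$$
\end{claim}

\begin{proof}[Proof of Claim]
Let $h(x)=\tau_j$, and regard $x$ as a point of $Y_j$. The fiber $\Phi$ of $\varphi_j$
through $x$ meets $E_j$. Put $\Delta=B_j+4\eta E_j$. Then $\Nklt(Y_j,\Delta)=\Supp E_j$.
Over $S_j$, we have
$$
-(K_{Y_j}+\Delta)\equiv\left(1-\frac{4\eta}{\tau_j}\right)H_j ,
$$
where $H_j$ is $\varphi_j$-ample and the factor is at least $1/2$.

We first find a curve $C\subset\Phi$ meeting $U_j$ such that
\begin{equation}\label{eq-curve}
H_j\cdot C\leq M\qquad\text{and}\qquad\ind_x(D)\mid N_1\ind_C(D).
\end{equation}
If $S_j$ is a point, this follows from \eqref{eq-degree} and Lemma \ref{lem-curve} applied
to $(Y_j,\Delta)$.

Otherwise, pull back the sum of sufficiently many general very ample divisors through
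$\varphi_j(x)$, and multiply it by its log canonical threshold at $x$. Call the result $G$.
By Bertini's theorem, $(Y_j,\Delta+G)$ is klt on $U_j\setminus\Phi$. So its minimal lc
center $V$ through $x$ lies in $\Phi$. By Lemmas \ref{lem-meet} and \ref{lem-adj}, we have
$\dim V>0$, and there is a log Fano pair $(V^\nu,\Delta_V)$ which is not klt and satisfies
$-(K_{V^\nu}+\Delta_V)\equiv\lambda\nu^*H_j$ with $\lambda\geq1/4$. By \eqref{eq-degree},
every curve meeting $(V\cap U_j)\setminus R_V$ has degree at least $\varepsilon/4$ for this
pair. Put $r=\ind_V(D)$. Lemma \ref{lem-curve}, applied to $(rD)|_V$, gives a curve
$C\subset V$ meeting $U_j$ with $H_j\cdot C\leq M$ and
$\ind_x((rD)|_V)\mid N_1\ind_C(rD)$. Multiplying by $r$ and using Lemma \ref{lem-restrict},
we obtain \eqref{eq-curve}.

Let $i$ be the least index with $e_i>0$ for this curve. Then $\widehat C$ meets
$p_i^{-1}(\Supp E_i)$, so $C_X$ contains a point $y\notin U_i$. This means
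$h(y)\leq\tau_{i-1}$. By \eqref{eq-degree} and \eqref{eq-curve},
$$
\varepsilon\leq(\tau_j-\tau_{i-1})e_j
=\left(1-\frac{\tau_{i-1}}{\tau_j}\right)H_j\cdot C
\leq\left(1-\frac{h(y)}{h(x)}\right)M .
$$
Finally, $\ind_C(D)$ divides $\ind_y(D)$ because $y\in C_X$.
\end{proof}
\end{step}

\begin{step}[Conclusion]\label{step5}
Choose $q$ with $(1-\varepsilon/M)^qT<c$. It depends only on $n$, $\varepsilon$, and
$\eta$. By \eqref{eq-T}, every nonzero height lies in $[c,T]$. Starting from any point $x$,
we therefore reach $Z$ after at most $q$ applications of the Claim. Since $D$ is Cartier at
every point of $Z$, the index $\ind_x(D)$ divides $N_1^q$.
\end{step}
The theorem holds with $N=N_1^q$.
\end{proof}

\begin{ex}\label{ex}
We illustrate the hypotheses of Theorem \ref{thm-point} with toric pairs. Let $k\geq2$.
\begin{itemize}
\item[(1)] Let $X=\mathbb P(1,1,k)$ and let $B$ be the sum of the two invariant divisors
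of degree one. The vertex is an lc center and $l(X,B)=1$. So the pairs in Theorem
\ref{thm-point} are not bounded.
\item[(2)] On the same surface, let $B$ be the sum of two invariant divisors of degrees $1$
and $k$. Their intersection point is an lc center, but $-(K_X+B)\sim\mathcal O(1)$ has index
$k$. Here $l(X,B)=1/k$, so the lower bound for the length is needed.
\item[(3)] Let $X=\mathbb P(1,1,k,k)$ and let $B$ be an invariant divisor of degree $k$. The
only lc center is $B$. We have $l(X,B)=1+2/k$, and $K_X+B$ has index at least $k/2$. So it is
not enough to assume that $(X,B)$ is not klt.
\end{itemize}
\end{ex}

We now derive the other results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm-nklt}]
Put $\eta=\min\{\varepsilon/(16n),1/(2I)\}$. Let $U$ be a neighborhood of $\Nklt(X,B)$ on
which $I(K_X+B)$ is Cartier. Every divisor whose center meets $U$ has log discrepancy in
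$\frac1I\mathbb Z$. Hence $Z_\eta(X,B)\cap U=\Nklt(X,B)$. Since $Z_\eta(X,B)$ is connected,
it equals $\Nklt(X,B)$. We apply Theorem \ref{thm-main} to $D=I(K_X+B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-point}]
By \ref{say-centers} (b), every lc center contains $x_0$. By Lemma \ref{lem-gap} (i), there is
an even multiple $m_0$ of $I$, depending only on $n$ and $I$, such that $m_0(K_X+B)$ is
Cartier at $x_0$. For $d<n$, let $X_d$ be the union of the lc centers of dimension at most
$d$, and put $X_n=X$. We construct integers $N_d$, depending only on $n$, $\varepsilon$, and
$I$, such that $N_dD$ is Cartier near $X_d$ for every $D$ as in (ii). We start with $N_0=1$.

Suppose that $N_{d-1}$ has been constructed. Put $m=m_0N_{d-1}$ and $L=L(n,m)$. Then
$m(K_X+B)$ is Cartier on a neighborhood $U$ of $X_{d-1}$. We set
$$
\eta=\min\left\{\frac{\varepsilon}{32n},\frac1{4mL}\right\},\qquad
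N_d=N_{d-1}\cdot N(n,\varepsilon/2,\eta).
$$

Assume first that $d<n$. Let $V$ be an lc center of dimension $d$, and let
$(V^\nu,\Delta_V)$ be given by Lemma \ref{lem-adj}. Its length is at least $\varepsilon/2$.
By \ref{say-centers} (a), we have $x_0\in V\cap R_V\subset X_{d-1}$. So
$\Nklt(V^\nu,\Delta_V)$ is nonempty and lies in $\nu^{-1}(U)$. Suppose that the center of $P$
meets $\nu^{-1}(U)$ and is not contained in $\Nklt(V^\nu,\Delta_V)$. Then
$$
a(P,V^\nu,\Delta_V)\geq\tfrac12a_V(P)\geq\frac1{2mL}>\eta
$$
by Lemma \ref{lem-adj} (iii) and Lemma \ref{lem-gap} (ii). Since $Z_\eta(V^\nu,\Delta_V)$ is
connected, we conclude that
$$
Z_\eta(V^\nu,\Delta_V)=\Nklt(V^\nu,\Delta_V).
$$

The divisor $N_{d-1}D$ is Cartier near $V\cap R_V$, and hence at the generic point of $V$.
Its restriction to $V^\nu$ is Cartier near $\nu^{-1}(R_V)$, and it is adapted to $\Delta_V$
elsewhere by Lemma \ref{lem-adj} (iv). By Theorem \ref{thm-main}, in the form proved above,
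$(N_dD)|_V$ is Cartier. By Lemma \ref{lem-restrict}, $N_dD$ is Cartier at every point of
$V\setminus R_V$. It is therefore Cartier near $V$.

For $d=n$, we have $Z_\eta(X,B)=\Nklt(X,B)=X_{n-1}$ as in the proof of Theorem
\ref{thm-nklt}. So Theorem \ref{thm-main} applies directly. This proves (ii).

In particular, $-m_0N_n(K_X+B)$ is an ample Cartier divisor. Its difference with $K_X+B$ is
ample. By the effective basepoint-free theorem for log canonical pairs
\cite[Theorem 1.1]{fujino-eff}, a multiple of it depending only on $n$ is basepoint-free.
This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-acc}]
By the cone theorem, a log canonical log Fano pair has length at most $2n$. If
$(X,B)\in\mathcal P$ and $l(X,B)\geq\varepsilon$, then $l(X,B)\in\frac1N\mathbb Z$ by Theorem
\ref{thm-point}. This gives (i).

For (ii), we may restrict attention to varieties with $l(X)\geq\varepsilon$ for a fixed
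$\varepsilon>0$. Then $l(X,B)\geq\delta\varepsilon$, so $N(K_X+B)$ is Cartier for a fixed $N$.
Let $r(X)$ be the largest number such that $-K_X\sim_\Q r(X)A$ for a Cartier divisor $A$.
Numerical and $\Q$-linear equivalence agree on $X$, and $\lambda\leq1$. Hence $r(X)\geq1/N$.
Thus $l(X)=b\cdot r(X)$ for a positive integer $b\leq2nN$. The numbers $r(X)$ satisfy the
ascending chain condition by \cite[Corollary 1.10]{hmx}. So do the numbers $l(X)$.
\end{proof}

\end{document}
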